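# A sharp volume criterion for far-from-CMC solutions of the Einstein–scalar field constraint equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gicquaud and Nguyen solved the conformal Einstein–scalar field constraint equations with arbitrary mean curvature τ when the TT-tensor σ and the scalar field momentum π are small in $L^2$. We replace this hypothesis by a strictly weaker one, which is also necessary, up to a constant, for the existence of a small solution. For Lipschitz τ it says that the maximal initial data generated by (σ, π) have small volume, and it admits TT-tensors that are arbitrarily large in every Lebesgue norm. For Lipschitz τ we also prove that the small-volume solution is unique when (σ, π) is small in $L^n$, and that the exponent $n$ cannot be lowered.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge3$, let $n<p<\infty$, and put
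$$N=\frac{2n}{n-2},\qquad \theta=\frac2{N+2}=\frac{n-2}{2(n-1)}.$$
The seed data are a metric $g\in W^{2,p/2}$, functions $\tau,\psi\in W^{1,p}$ and $\pi\in L^p$, a TT-tensor $\sigma\in L^p$, and a continuous potential $V$. Let Δ be the nonnegative Laplacian and $\mathbb L$ the conformal Killing operator, and set
$$L=\tfrac{4(n-1)}{n-2}\Delta+\mathrm{Scal}_g-|d\psi|^2,\qquad P=\operatorname{div}\mathbb L,\qquad \mathcal B=2V(\psi)-\tfrac{n-1}n\tau^2 .$$
The conformal constraint equations are
$$L\phi=\mathcal B\phi^{N-1}+\frac{|\sigma+\mathbb LW|^2+\pi^2}{\phi^{N+1}},\qquad PW=\tfrac{n-1}n\phi^Nd\tau-\pi\,d\psi. \tag{1}$$
A *solution* is a pair $(\phi,W)\in W^{2,p/2}\times W^{2,p/2}$ with $\phi>0$. Its physical volume is $\int\phi^N$. As in [GN], we assume throughout that **$L$ is coercive, $g$ has no nonzero conformal Killing field, and $(\sigma,\pi)\not\equiv0$.**

### Previous results

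*Existence.* Holst, Nagy and Tsogtgerel [HNT] and Maxwell [Ma] obtained solutions with arbitrary τ when σ is small in $L^\infty$. Nguyen [Ng] weakened this to smallness in $L^2$ in vacuum. Gicquaud and Nguyen [GN, Theorem 4.1] solved (1) when $\int(|\sigma|^2+\pi^2)$ is small. In vacuum, Gicquaud [Gi] gave the explicit condition $\|d\tau\|_p^{n-1}\|\sigma\|_2\le c(g)$. To my knowledge, $L^2$-smallness is the weakest condition known for arbitrary τ without symmetry.

*Uniqueness.* In vacuum, Gicquaud [Gi] proved uniqueness under a volume bound when $\|\sigma\|_p$ is small and $\operatorname{ess\,inf}|\sigma|\ge c\|\sigma\|_p$. Coudray and Gicquaud [CG] replaced the last condition by $\|\sigma\|_p\le\omega_0\|\sigma\|_2$, with a smallness threshold depending on $\omega_0$. Both conditions prevent σ from concentrating.

### New results

When $\tau=0$ and $V=0$, system (1) decouples and has a unique solution $(\phi_0,W_0)$:
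$$PW_0=-\pi\,d\psi,\qquad L\phi_0=A_0^2\phi_0^{-N-1},\qquad A_0=(|\sigma+\mathbb LW_0|^2+\pi^2)^{1/2}.$$
This maximal solution is also the starting point of the perturbation arguments in [GNgo] and [GN, §3].

Fix $r\in[p,\infty]$ with $d\tau\in L^r$. The choice $r=p$ is always allowed. Put
$$k=\frac{N}{1-1/r},\qquad \mathcal V(\phi)=\|\phi\|_k^N,\qquad \kappa=\|d\tau\|_r+\|\mathcal B\|_\infty^{1/2}.$$
For Lipschitz τ we may take $r=\infty$, and then $\mathcal V$ is exactly the volume.

**Theorem 1.** *There is $\varepsilon=\varepsilon(M,g,\psi,p,r)>0$ such that:*

*(a) If $\kappa^n\mathcal V(\phi_0)\le\varepsilon$, then (1) has a solution with $\mathcal V(\phi)\le2^N\mathcal V(\phi_0)$.*

*(b) Conversely, every solution with $\kappa^n\mathcal V(\phi)\le2^N\varepsilon$ satisfies $2^{-N}\mathcal V(\phi_0)\le\mathcal V(\phi)\le2^N\mathcal V(\phi_0)$.*

Thus, for Lipschitz τ, *a solution of small volume exists if and only if the maximal solution has small volume.* In vacuum, the latter volume is a conformal invariant of $(g,\sigma)$. We make no claim about solutions of large volume.

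**Corollary 2.** *Theorem 1(a) applies in each of the following cases, with thresholds independent of $\tau,V,\sigma,\pi$.*

*(a) $\kappa^{2(n-1)}\int(|\sigma|^2+\pi^2)$ is small.*

*(b) $r=\infty$, ψ is Lipschitz, and $\kappa^{2(n-1)}\int \operatorname{dist}(x_0,\cdot)^\beta(|\sigma|^2+\pi^2)$ is small, where $x_0\in M$ and $0\le\beta<n$ are fixed.*

Case (a) contains the theorem of [GN], at the same regularity. The next result shows that the improvement is strict, already in vacuum.

**Proposition 3.** *Let $g$ be smooth and $\pi=0$. For every $r$ there are smooth TT-tensors $\sigma_j$ with $\mathcal V(\phi_0)\to0$ and $\|\sigma_j\|_2\to\infty$. For $r=\infty$ one can even arrange $\|\sigma_j\|_1\to\infty$.*

**Theorem 4.** *Let τ be Lipschitz and $r=\infty$. There is $\delta>0$, independent of $(\sigma,\pi)$, such that if $\|\sigma\|_n+\|\pi\|_n\le\delta$, then (1) has exactly one solution with $\kappa^n\int\phi^N\le\varepsilon$.*

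Compared with [CG], this removes the ratio condition, lowers the exponent from $p$ to $n$, and includes the scalar field. It asks more of τ, since [CG] allows $\tau\in W^{1,n}\cap L^\infty$. The exponent $n$ is optimal for (1):

**Theorem 5.** *Let $g$ be smooth, let $\tau=\psi$ be smooth and nonconstant, and let $V(t)=\frac{n-1}{2n}t^2$ and $\sigma=0$. For every $s\in[1,n)$ and $\delta>0$ there is $\pi\in L^\infty$ with $\|\pi\|_s<\delta$ for which (1) has two distinct solutions of volume less than δ.*

In particular, a volume bound does not give uniqueness under the $L^2$ hypothesis of [GN].

The main tool is Proposition 8. It bounds the effect of $\mathbb LW$ on the conformal factor pointwise by a power of the Newtonian potential of $|PW|$. No $L^2$ smallness of $\mathbb LW$ is then needed.

## 2. Preliminaries

Unless stated otherwise, constants in $\lesssim$ and $\asymp$ depend only on $M,g,\psi$ and the exponents. Fix a smooth metric, equal to $g$ if $g$ is smooth, with distance $|xy|$, balls $B(x,\rho)$ and connection ∂.

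### Potentials

For $0<\beta<n$ let $I_\beta f(x)=\int|xy|^{\beta-n}f(y)\,dy$. We use the following classical facts.

- $I_\beta:L^s\to L^t$ is bounded if $1/s-1/t<\beta/n$, and also in the case of equality if $1<s<t<\infty$.
- $I_2$ is of weak type $(1,N/2)$.
- On nonnegative functions, $I_\gamma\lesssim I_\beta$ for $\beta\le\gamma$, and $I_\beta I_\gamma\lesssim I_{\beta+\gamma}$ for $\beta+\gamma<n$.

In particular,
$$\|I_2(Qv)\|_s\lesssim\|Q\|_{n/2}\|v\|_s\qquad(N/2<s<\infty). \tag{2}$$
Since $\max(|xz|,|zy|)\ge|xy|/2$, for $Q,f\ge0$ we have
$$I_2(Q\,I_2f)\lesssim\|I_2Q\|_\infty\, I_2f. \tag{3}$$
If $f\ge0$ vanishes outside a nonempty closed set $E$, then
$$\sup_M I_2f\le2^{n-2}\sup_EI_2f, \tag{4}$$
because a point $x^*\in E$ nearest to $x$ satisfies $|x^*y|\le2|xy|$ for all $y\in E$.

### Linear theory

Under our assumptions, $L$ and $P$ are isomorphisms $W^{2,s}\to L^s$ for $1<s\le p/2$, and $P$ is an isomorphism $W^{1,p}\to W^{-1,p}$. This is standard elliptic theory; see [HNT, HMT].

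The operator $G=L^{-1}$ has a kernel comparable to $|xy|^{2-n}$, so
$$Gf\asymp I_2f\qquad(f\ge0).$$
The same holds for $(L+\lambda)^{-1}$ with $\lambda\ge0$ fixed; see [St] and [CG, §2]. We write $e=G1$, a positive continuous function. (The substitution $u=ev$ reduces these kernel bounds to the classical case of a divergence form operator with bounded coefficients.)

Let $F$ be smooth, concave and homogeneous of degree one. The chain rule and Euler's identity give
$$L\,F(u,v)\ge F_u\,Lu+F_v\,Lv \tag{5}$$
for positive $u,v\in W^{2,p/2}$. The reverse inequality holds for convex $F$.

### The Lichnerowicz equation

Let $0\not\equiv A\in L^p$, $0\le f\in L^{p/2}$ and $0\le c\in L^\infty$, and consider
$$Lu+cu^{N-1}=f+A^2u^{-N-1}. \tag{6}$$
A positive subsolution $u_1$ lies below any positive supersolution $u_2$: test the difference with $(u_1-u_2)_+$ and use coercivity. A small multiple of $(L+\|c\|_\infty)^{-1}A^2$ is a subsolution, and a large multiple of $G(f+A^2)$ is a supersolution. Hence (6) has a unique positive solution in $W^{2,p/2}$.

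Write $S(A)$ for this solution when $c=f=0$, and put $S(0)=0$. Thus $\phi_0=S(A_0)$.

**Lemma 6.** *For nonnegative $A,A_1,A_2\in L^p$:*

*(i) if $A\le A_1+A_2$, then $S(A)\le S(A_1)+S(A_2)$;*

*(ii) $S(A)\lesssim (I_2A^2)^{\theta/2}$.*

*Proof.* For $X_1,X_2>0$, Cauchy–Schwarz gives
$$\frac{(A_1+A_2)^2}{X_1+X_2}\le\frac{A_1^2}{X_1}+\frac{A_2^2}{X_2}. \tag{7}$$
With $X_i=S(A_i)^{N+1}$, this shows that $S(A_1)+S(A_2)$ is a supersolution, which proves (i). If some $A_i\equiv0$, (i) is just comparison.

For (ii), let $v=(GA^2)^{t}e^{1-t}$ with $t=1/(N+2)$. By (5), $Lv\gtrsim (GA^2)^{t-1}A^2\asymp A^2v^{-N-1}$. So a fixed multiple of $v$ is a supersolution. ∎

### The vector equation

For smooth metrics the next lemma is the usual Green function estimate. We give a proof that covers $g\in W^{2,p/2}$.

**Lemma 7.** *There is $b\in L^p$, $b\ge1$, depending only on $g$ and bounded if $g$ is smooth, such that for all $W\in W^{2,p/2}$,*
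$$|\mathbb LW|\lesssim I_1f+b\,I_2f\quad\text{a.e., where } f=|PW|.$$

*Proof.* Put $\alpha=1-n/p$, $b_1=1+|\partial g|\in L^p$, $b_2=b_1^2+|\partial^2g|\in L^{p/2}$, and
$$\mu=f+b_1|\partial W|+b_2|W|.$$
Let $Y$ be $W$ times a member of a finite partition of unity subordinate to charts. In coordinates, $|\partial_i(a^{ij}\partial_jY)|\lesssim\mu$, where the matrices $a^{ij}\in W^{1,p}\subset C^{0,\alpha}$ are the leading coefficients of $P$. For fixed $x$, write
$$a^{ij}(x)\partial_i\partial_jY=\partial_i(a^{ij}\partial_jY)+\partial_i\big((a^{ij}(x)-a^{ij})\partial_jY\big).$$
The operator on the left is a constant coefficient Lamé operator, whose fundamental solution is homogeneous of degree $2-n$. Convolve with the gradient of a mollification of it and evaluate at $x$. At Lebesgue points of $\partial Y$ we obtain
$$|\partial Y|\lesssim I_1\mu+I_\alpha|\partial Y|.$$
Iterate this $\lceil1/\alpha\rceil$ times and use $|\partial Y|\lesssim\mu$. This gives $|\partial Y|\lesssim I_1\mu$, and then $|Y|\lesssim I_1|\partial Y|\lesssim I_2\mu$. Therefore
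$$|\mathbb LW|\lesssim I_1\mu+b_1I_2\mu,\qquad \mu\le f+C(b_1I_1\mu+b_2I_2\mu). \tag{8}$$

It remains to replace μ by $f$. Let $\gamma=\alpha/2$, $i,j\in\{1,2\}$ and $t=\min(|xz|,|zy|)$. The larger of these two distances is at least $\max(t,|xy|/2)$, so
$$|xz|^{i-n}|zy|^{j-n}\lesssim|xy|^{i+\gamma-n}\,t^{j-\gamma-n},$$
unless $(i,j)=(1,2)$ and $t=|xz|$. In that case the left side is $\lesssim|xy|^{2-n}|xz|^{1-n}$. Since $I_{j-\gamma}b_j$ is bounded, (8) yields
$$I_2\mu\le I_2f+CI_{2+\gamma}\mu,\qquad I_1\mu\le I_1f+CI_{1+\gamma}\mu+C(I_1b_2)I_2\mu .$$
For every $\eta>0$ we have $I_{i+\gamma}\mu\le\eta I_i\mu+C_\eta\|\mu\|_1$.

Let $p'$ be the exponent conjugate to $p$. By duality and $W^{1,p}\subset L^\infty$, we have $\|W\|_{W^{1,p'}}\lesssim\|f\|_1$. Since $W^{1,p'}\subset L^{(p/2)'}$, it follows that $\|\mu\|_1\lesssim\|f\|_1\lesssim I_2f$. Absorbing terms gives $I_2\mu\lesssim I_2f$ and $I_1\mu\lesssim I_1f+(I_1b_2)I_2f$. Take $b=b_1+I_1b_2$. ∎

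Hölder's inequality and the mapping properties of $I_\beta$ now give
$$\|\mathbb LW\|_s\lesssim\|PW\|_t\qquad(p'\le s\le p,\quad 1/t=1/s+1/p). \tag{9}$$
In particular, $\|A_0\|_s\lesssim\|\sigma\|_s+\|\pi\|_s$ for $s=2$ and $s=n$.

## 3. The key estimate

**Proposition 8.** *For every 1-form $W\in W^{2,p/2}$,*
$$S(|\mathbb LW|)\le C_0\,(I_2|PW|)^\theta .$$

The proof uses an inequality for iterated potentials in the spirit of Maz'ya and Verbitsky [MV].

*Proof.* Let $f=|PW|$, which we may assume is not zero. Then $u=I_2f$ is positive and continuous.

**Step 1.** *For $t>0$ and $E=\{u\le t\}$,*
$$I_2\big(1_E(I_1f)^2\big)\lesssim t\min(u,t). \tag{10}$$

Assume $E\neq\emptyset$. By symmetry in $z$ and $z'$, the left side at $x$ is at most
$$2\iint_{|xz|\le|xz'|}K\,f(z)f(z')\,dz\,dz',\qquad K=\int_E|xy|^{2-n}|yz|^{1-n}|yz'|^{1-n}dy .$$
Put $\rho=|xz|$ and $\ell=|zz'|+\operatorname{dist}(z,E)$. For $y\in E$ we have $\max(|yz|,|yz'|)\ge\ell/3$.

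On the region $|xy|\ge\rho/2$, split according to which of $z,z'$ is nearer to $y$. Since $n\ge3$, this region contributes to $K$ at most
$$C\rho^{2-n}\int_0^\infty\max(s,\ell/3)^{1-n}ds\lesssim\rho^{2-n}\ell^{2-n}.$$
On the region $|xy|<\rho/2$, both $|yz|$ and $|yz'|$ are at least $\rho/2$. Hence $(|yz||yz'|)^{1-n}\lesssim\rho^{-n}\ell^{2-n}$, and this region also contributes $\lesssim\rho^{2-n}\ell^{2-n}$.

Let $z^*\in E$ be nearest to $z$. Then $|z^*z'|\le\ell$, so
$$\int\ell^{2-n}f(z')\,dz'\le u(z^*)\le t.$$
Integrating in $z$, the left side of (10) is $\lesssim tu(x)$. In particular it is $\lesssim t^2$ on $E$, hence everywhere by (4). This proves (10).

**Step 2.** Multiply (10) by $t^{\theta-3}$ and integrate over $t>0$. As $0<\theta<1$, we get
$$I_2\big((I_1f)^2u^{\theta-2}\big)\lesssim u^\theta .$$
The function $I_2b^2$ is bounded, so Hölder's inequality and (3) give
$$I_2(b^2u^\theta)\le\big(I_2(b^2u)\big)^\theta(I_2b^2)^{1-\theta}\lesssim u^\theta .$$
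By Lemma 7, therefore, $G(|\mathbb LW|^2u^{\theta-2})\lesssim u^\theta$.

**Step 3.** Set
$$v=(Gf)^\theta e^{1-\theta}+G(|\mathbb LW|^2u^{\theta-2}).$$
Then $v\asymp u^\theta$. By (5) and the identity $\theta-2=-\theta(N+1)$,
$$Lv\ge|\mathbb LW|^2u^{\theta-2}\gtrsim|\mathbb LW|^2v^{-N-1}.$$
A fixed multiple of $v$ is thus a supersolution, and the claim follows. ∎

## 4. Proof of Theorem 1

For continuous $u\ge0$, let $W_u$ solve the vector equation in (1) with $\phi=u$, and put $A_u=(|\sigma+\mathbb LW_u|^2+\pi^2)^{1/2}$. Since σ is $L^2$-orthogonal to $\mathbb LW_u$,
$$\int A_u^2\ge\int(|\sigma|^2+\pi^2)>0. \tag{11}$$
We have $|A_u-A_0|\le|\mathbb L(W_u-W_0)|$. Lemma 6(i) and Proposition 8 give
$$|S(A_u)-\phi_0|\le C_0\big(I_2(|d\tau|u^N)\big)^\theta. \tag{12}$$
Define
$$\mathcal E(u)=C_0\big(I_2(|d\tau|u^N)\big)^\theta+G(|\mathcal B|u^{N-1}).$$
Let $q=nN$. We claim that, with $\omega(t)=t^\theta+t^2$,
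$$\|\mathcal E(u)\|_s\lesssim\omega\big(\kappa\mathcal V(u)^{1/n}\big)\|u\|_s\qquad(s=k,\,q), \tag{13}$$
$$\|\mathcal E(u)\|_\infty\lesssim(\kappa\|u\|_q^N)^\theta+\kappa^2\|u\|_q^{N-1}. \tag{14}$$

For the second term of $\mathcal E$, (13) follows from (2), because $\|\mathcal Bu^{N-2}\|_{n/2}\le\kappa^2\|u\|_N^{2N/n}$ and $k\ge N$.

For the first term and $s=k$, note that $1<k\theta<N/2$ because $r>n-1$. So $I_2$ maps $L^1$ to $L^{k\theta}$, and the norm is $\lesssim(\|d\tau\|_r\|u\|_k^N)^\theta$. This is the required bound, since $N=N/n+1/\theta$.

For the first term and $s=q$, apply (2) with $Q=|d\tau|u^{N/n}$, $v=u^{1/\theta}$ and exponent $q\theta=n^2/(n-1)>N/2$. Here $\|Q\|_{n/2}\le\|d\tau\|_n\|u\|_N^{N/n}$.

Finally, (14) holds because $1/r+N/q<2/n$ and $(N-1)/q<2/n$.

By (13) we can choose ε so that
$$\kappa^n\mathcal V(u)\le2^N\varepsilon\quad\Longrightarrow\quad\|\mathcal E(u)\|_s\le\tfrac12\|u\|_s\quad(s=k,\,q). \tag{15}$$
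Write $\mathcal B=\mathcal B_+-\mathcal B_-$ for the decomposition into positive and negative parts.

**Proof of (b).** Let $(\phi,W)$ be any solution. It solves (6) with $c=\mathcal B_-$, $f=\mathcal B_+\phi^{N-1}$ and $A=A_\phi$, and $S(A_\phi)+Gf$ is a supersolution of that equation. In turn, $\phi+G(\mathcal B_-\phi^{N-1})$ is a supersolution of the equation defining $S(A_\phi)$. Together with (12), these two comparisons give
$$|\phi-\phi_0|\le\mathcal E(\phi). \tag{16}$$
Under the hypothesis of (b), (15) yields $\|\phi-\phi_0\|_k\le\frac12\|\phi\|_k$. This proves (b).

**Proof of (a).** Let $\Phi(u)$ be the positive solution of
$$L\Phi+\mathcal B_-\Phi^{N-1}=\mathcal B_+u^{N-1}+A_u^2\Phi^{-N-1}.$$
Comparison and (12) give $\Phi(u)\le\phi_0+\mathcal E(u)$. Consider the nonempty closed convex set
$$\mathcal C=\{u\in C^0:\ 0\le u\le\Lambda,\ \ \|u\|_k\le2\|\phi_0\|_k,\ \ \|u\|_q\le2\|\phi_0\|_q\}.$$
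By (15), Φ preserves the two integral bounds. By (14), $\Phi(u)$ has an upper bound on $\mathcal C$ that does not depend on Λ. Taking Λ to be that bound, we get $\Phi(\mathcal C)\subset\mathcal C$.

We obtain a lower bound as in [Ma]. For $u\in\mathcal C$,
$$(L+\|\mathcal B\|_\infty\Lambda^{N-2})\Phi(u)\ge\Lambda^{-N-1}A_u^2 .$$
The lower bound on the Green kernel and (11) give $\Phi(u)\ge c>0$ uniformly on $\mathcal C$. Since $A_u$ is bounded in $L^p$, the set $\Phi(\mathcal C)$ is bounded in $W^{2,p/2}$, hence precompact in $C^0$.

If $u_j\to u$ in $\mathcal C$, then $A_{u_j}\to A_u$ in $L^p$. Every limit point of $\Phi(u_j)$ then solves the equation defining $\Phi(u)$, so Φ is continuous. Schauder's theorem gives a fixed point $\phi\in\mathcal C$, and $(\phi,W_\phi)$ is the required solution. ∎

## 5. Explicit conditions and examples

**Proof of Corollary 2.** (a) Since $k\theta<N/2$, Lemma 6(ii) and (9) give
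$$\|\phi_0\|_k\lesssim\|A_0\|_2^\theta\lesssim(\|\sigma\|_2+\|\pi\|_2)^\theta.$$
The claim follows because $N\theta=n/(n-1)$.

(b) Put $A=|\sigma|+|\pi|$ and $\mathcal J=\int|x_0x|^\beta A^2\,dx$. By convexity, $S(A)$ minimizes
$$\tfrac12\langle Lv,v\rangle+\tfrac1N\int A^2v^{-N}$$
over positive $v\in H^1$. The function $v=\mathcal J^{\theta/2}|x_0x|^{-\beta/N}$ lies in $H^1$ because $\beta<n$. Using it as a competitor gives $\|S(A)\|_N^2\lesssim\mathcal J^\theta$.

Cauchy–Schwarz gives $\|\pi\,d\psi\|_1\lesssim\mathcal J^{1/2}$, so $\|S(|\mathbb LW_0|)\|_N\lesssim\mathcal J^{\theta/2}$ by Proposition 8. By Lemma 6(i), $\|\phi_0\|_N\lesssim\mathcal J^{\theta/2}$, and we conclude as in (a). ∎

**Proof of Proposition 3.** There is a nonzero smooth Euclidean TT-tensor ς supported in the unit ball of $\mathbb R^n$ [De]. Fix distinct points $x_1,\dots,x_J$. For $\lambda>0$ and small ρ, let $\Sigma_i$ be the $g$-trace-free part of $\lambda\rho^{-n}\varsigma(x/\rho)$, written in normal coordinates at $x_i$. Let $\Sigma=\sum_i\Sigma_i$.

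Since $g_{ab}=\delta_{ab}+O(|x|^2)$, we have $|\operatorname{div}\Sigma_i|\lesssim\lambda\rho^{1-n}1_{B(x_i,\rho)}$. Solve $PY=\operatorname{div}\Sigma$. Then $\sigma=\Sigma-\mathbb LY$ is a smooth TT-tensor. For $s=1,2$, Lemma 7 gives $\|\mathbb LY\|_s\lesssim\rho\|\Sigma\|_s$, so
$$\|\sigma\|_s\asymp J^{1/s}\lambda\rho^{n/s-n}.$$
Proposition 8 gives $\|S(|\mathbb LY|)\|_k\lesssim(J\lambda\rho)^\theta$. Next, the function
$$v_i=\lambda^\theta\rho^{-(n+2)/2}\,G1_{B(x_i,\rho)}\asymp\lambda^\theta\rho^{(n-2)/2}(\rho+|x_ix|)^{2-n}$$
satisfies $v_i^{N+1}Lv_i\gtrsim|\Sigma_i|^2$. Hence
$$\phi_0\lesssim\sum_i v_i+S(|\mathbb LY|),\qquad\|v_i\|_k\asymp(\lambda\rho^{-(n-1)/r})^\theta .$$

For the first assertion, take $J=1$ and $\lambda=\rho\to0$.

For the second, let $r=\infty$. As $\rho\to0$, each $v_i$ tends to zero uniformly away from $x_i$. Therefore
$$\limsup_{\rho\to0}\int\phi_0^N\le CJ\lambda^{n/(n-1)},$$
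with $C$ independent of $J$. Take $\lambda=J^{-1+1/(2n)}$, and then ρ small depending on $J$. As $J\to\infty$, we get $\|\sigma\|_1\asymp J^{1/(2n)}\to\infty$ and $\int\phi_0^N\lesssim J^{-1/(2n-2)}\to0$. ∎

## 6. Proof of Theorem 4

In this section constants may also depend on κ. Put $h=(\|\sigma\|_n+\|\pi\|_n)^\theta$, and assume $h$ is small. Existence follows from Theorem 1(a) and the estimate in the proof of Corollary 2(a).

Let $(\phi,W)$ be any solution with $\kappa^n\int\phi^N\le\varepsilon$, and write $A=A_\phi$.

**Step 1: integral bounds.** Lemma 6(ii) gives $\|\phi_0\|_s\lesssim h$ for each $s<\infty$. By (15) and (16), $\|\phi\|_q\le2\|\phi_0\|_q\lesssim h$. Then (14) gives $\|\phi-\phi_0\|_\infty\lesssim h$. Using also (9) and $N>1/\theta$, we obtain
$$\|\phi\|_s\lesssim h\quad(s<\infty),\qquad\|A\|_n\lesssim\|A_0\|_n+\|\phi\|_q^N\lesssim h^{1/\theta}. \tag{17}$$

**Step 2: a weak Harnack inequality.** Put $\nu=A^2\phi^{-N-1}$, $w=G\nu$ and $\lambda=\max(\phi/w)$. By (3) and (17),
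$$|\phi-w|\le\lambda\, G(|\mathcal B|\phi^{N-2}w)\le C\lambda h^{N-2}w\le\lambda w/3.$$
Hence $\lambda\le3/2$, and $w/2\le\phi\le3w/2$.

Let $B=B(x,\rho)$ with $\rho\le\operatorname{diam}M$. The part of ν outside $B(x,2\rho)$ has potential $\lesssim\phi(x)$ on $B$. The part inside has mass $\lesssim\rho^{n-2}\phi(x)$. The weak type bound for $I_2$ therefore gives
$$|B\cap\{\phi>t\}|\lesssim\rho^n(\phi(x)/t)^{N/2}\qquad(t>0), \tag{18}$$
the case $t\lesssim\phi(x)$ being trivial.

**Step 3.** We claim that
$$I_1(\phi^{N-1})\lesssim\phi^{N/2}(h+\phi)^{N/2-1}. \tag{19}$$
Write $w=w_1+w_2$, where $w_1=G(\nu1_{\{\phi\le h\}})$. On $\{\phi\le h\}$ we have $w_1\le2h$, so $w_1\lesssim h$ everywhere by (4). By (17), $\|Lw_2\|_{n/2}\le h^{-N-1}\|A\|_n^2\lesssim h$, so $\|dw_2\|_n\lesssim h$.

Let $t=K(h+\phi(x))$ and $E=B\cap\{w_2>t\}$. Since $w_2\le2\phi$, (18) shows that $|E|\le|B|/2$ for a fixed large $K$. The Sobolev–Poincaré inequality for functions vanishing on half of $B$ gives
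$$\|(w_2-t)_+\|_{L^N(B)}\lesssim\|dw_2\|_{L^2(E)}\lesssim h|E|^{1/N}.$$
Thus $\int_B(w_2-t)_+^{N-1}\lesssim h^{N-1}|E|$. Moreover, $\phi\lesssim\min(\phi,t)+(w_2-t)_+$. Applying (18) to both terms, we obtain
$$\int_B\phi^{N-1}\lesssim\rho^n\phi(x)^{N/2}\Big(\int_0^ts^{N/2-2}ds+h^{N-1}t^{-N/2}\Big)\lesssim\rho^n\phi(x)^{N/2}t^{N/2-1}.$$
Multiplying by $\rho^{1-n}$ and summing over dyadic radii proves (19).

**Step 4: comparing two solutions.** Let $(\phi_i,W_i)$, $i=1,2$, be two such solutions. Put $z=\phi_1-\phi_2$ and $\bar\phi=\max(\phi_1,\phi_2)$. Suppose $Z=\|z\|_\infty>0$. After relabelling, $Z=\max z$. By Lemma 7 and (19),
$$D:=|\mathbb L(W_1-W_2)|\lesssim Zb\,I_1(\phi_1^{N-1}+\phi_2^{N-1})\lesssim Zb\,\bar\phi^{N/2}(h+\bar\phi)^{N/2-1}.$$
Where $z>0$, inequality (7) gives
$$\frac{A_{\phi_1}^2}{\phi_1^{N+1}}-\frac{A_{\phi_2}^2}{\phi_2^{N+1}}\le\frac{D^2}{\phi_1^{N+1}-\phi_2^{N+1}}\le\frac{D^2}{\bar\phi^Nz}.$$
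Let $e_1=e/(2\max e)$ and $F=b^2(h+\bar\phi)^{N-2}$. On $\{z>Ze_1\}$ we conclude that $Lz\le CZF$, since the term involving $\mathcal B$ obeys the same bound.

So $y=z-Ze_1-CZ\,GF$ satisfies $Ly\le0$ on $\{y>0\}$. Testing with $y_+$ gives $y\le0$. For any fixed $s\in(n/2,p/2)$, (17) gives $\|GF\|_\infty\lesssim\|F\|_s\lesssim h^{N-2}$. Therefore
$$Z\le Z/2+Ch^{N-2}Z,$$
which is impossible for small $h$. Hence $\phi_1=\phi_2$, and then $W_1=W_2$. ∎

## 7. Proof of Theorem 5

Here $\mathcal B=0$. Put $\gamma=\frac{n-1}n$ and $Tf=\mathbb LP^{-1}(f\,d\tau)$. The vector equation gives $\mathbb LW=T(\gamma\phi^N-\pi)$.

We choose, in this order, $K$ large, Λ large, ρ small, η small, and finally π. Implicit constants are independent of all these choices.

**The data.** Fix $x_0$ with $d\tau(x_0)\neq0$. Put $R(x)=\rho+|x_0x|$ and define $m$ by $m^{N/2-1}=K\rho^2$. Let
$$\chi=m\rho^2\,G(R^{-n-2}),\qquad a=(\chi^{N+1}L\chi)^{1/2},\qquad Q=(N+1)L\chi/\chi,$$
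so that $\chi=S(a)$. Direct integration gives $I_j(R^{-n-2})\asymp\rho^{-2}R^{j-n}$ for $j=1,2$. Consequently
$$\chi\asymp mR^{2-n},\qquad a\asymp m^{1/\theta}\rho R^{-2n},\qquad Q\asymp\rho^2R^{-4},\qquad\|I_2Q\|_\infty\lesssim1,$$
$$\int\chi^{N-1}\asymp Km^{N/2},\qquad I_1(\chi^{N-1})\asymp Km^{N/2}R^{1-n}. \tag{20}$$
As $\rho\to0$ with $K$ fixed, the three quantities
$$\|a\|_s\asymp K^{n-1}\rho^{n/s-1},\qquad\int\chi^N\asymp(K\rho)^n,\qquad\chi^N/a\asymp K\rho$$
tend to zero. In particular $\gamma\chi^N\le a$ for small ρ.

It follows that $\gamma\chi^N$ is a weak-$*$ limit of functions π with $|\pi|=a$: on each cell of a fine partition, choose the signs so that the two integrals agree. The map $T:L^{2n}\to C^0$ is compact. So we can choose π with $|\pi|=a$ such that
$$X=T(\gamma\chi^N-\pi)\quad\text{satisfies}\quad\|X\|_\infty\le\eta\le m^{1/\theta}.$$

For continuous $u\ge\chi$, put
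$$f=\gamma(u^N-\chi^N),\qquad D=|Tf+X|,\qquad\Phi(u)=S\big(\sqrt{a^2+D^2}\big).$$
This is the map Φ of Section 4. As there, it is continuous and compact on invariant bounded sets, and its fixed points solve (1). Let $\xi=\Phi(u)-\chi$ and $\nu=D^2\Phi(u)^{-N-1}$. By comparison and the convexity of $t^{-N-1}$,
$$\xi\ge0,\qquad\nu-Q\xi\le L\xi\le\nu. \tag{21}$$
We show that the two sets
$$\mathcal C_1=\{\chi\le u\le\chi+\eta\},\qquad\mathcal C_2=\{\chi+me\le u\le\chi+\Lambda me\}$$
are invariant under Φ. They are disjoint for small η.

**Invariance of $\mathcal C_1$.** On $\mathcal C_1$ we have $D\le C'\eta$, and so $\xi\le G\nu\le C''\eta^2$. Here $C'$ and $C''$ depend on $K$ and ρ but not on η. Thus $\xi\le\eta$ for small η.

**Upper bound on $\mathcal C_2$.** For $u\in\mathcal C_2$,
$$m\chi^{N-1}\lesssim f\lesssim\Lambda m\chi^{N-1}+(\Lambda m)^N,$$
and $(\Lambda m)^N=o(m^{1/\theta})$ as $\rho\to0$. Lemma 7 and (20) give $D\lesssim\Lambda Km^{1/\theta}R^{1-n}$. Also,
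$$(\chi+\Lambda me)^{N+1}\ge\chi^{N/2+1}(\Lambda me)^{N/2}\gtrsim\Lambda^{N/2}m^{N+1}R^{2-2n}.$$
Since $N>2$, for Λ large depending only on $K$ we get
$$D^2(\chi+\Lambda me)^{-N-1}\le CK^2\Lambda^{2-N/2}m\le\Lambda m .$$
As $L(\chi+\Lambda me)=a^2\chi^{-N-1}+\Lambda m$, the function $\chi+\Lambda me$ is a supersolution. Hence $\xi\le\Lambda me$.

**Lower bound on $\mathcal C_2$.** By (20), $\|f\|_1\gtrsim Km^{1/\theta}$. Fix a neighbourhood of $x_0$ on which $|d\tau|\gtrsim1$. Outside it, $f\lesssim(\Lambda m)^N=o(m^{1/\theta})$. So for small ρ,
$$\|f\|_1\lesssim\int f|d\tau|^2=-\tfrac12\int\langle Tf,\mathbb L\,d\tau\rangle\lesssim\|Tf\|_1 .$$
By (9), $\|Tf\|_{p'}\lesssim\|f\|_1$. Hölder interpolation between the exponents $\theta<1<p'$ now gives
$$\int|Tf|^\theta\gtrsim\|f\|_1^\theta\gtrsim K^\theta m .$$
On the other hand, $|Tf|^\theta\le D^\theta+m$, and by (21),
$$D^\theta=\nu^{\frac1{N+2}}\Phi(u)^{\frac{N+1}{N+2}}\le\nu+\Phi(u)\le\nu+\chi+G\nu .$$
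Integrating gives $K^\theta m\lesssim\|\nu\|_1+m$. Thus $\|\nu\|_1\gtrsim K^\theta m$ for large $K$.

We finish with an exponential lower bound of the type in [GH]. Put $w=G\nu$, $y=G(Qw)$ and $\zeta=w\exp(-y/w)$. By (3), $y\lesssim w$, so $\zeta\gtrsim w$. The function $(w,y)\mapsto w\exp(-y/w)$ is convex and homogeneous of degree one, so the reverse of (5) gives
$$L\zeta\le(1+y/w)\exp(-y/w)\,\nu-Q\zeta\le\nu-Q\zeta .$$
By (21) and comparison for the coercive operator $L+Q$,
$$\xi\ge\zeta\gtrsim\|\nu\|_1\gtrsim K^\theta m.$$
Hence $\xi\ge me$ for large $K$.

Schauder's theorem now gives a solution in each of $\mathcal C_1$ and $\mathcal C_2$. Both have volume at most $\int(\chi+\Lambda me)^N$. This quantity and $\|\pi\|_s=\|a\|_s$ tend to zero with ρ. ∎
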